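\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\Mom}{{\bf (M)}}
\newcommand{\Non}{{\bf (N)}}
\newcommand{\ID}{{\bf (ID)}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A L\'evy--Khintchine theorem for eigenvalues]{A L\'evy--Khintchine Theorem for the Eigenvalues of Random Matrices and Their Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

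\begin{abstract}
We study products of $m\ge1$ independent $n\times n$ random matrices with i.i.d.\ pairs of mirror entries, whose law may depend on $n$ arbitrarily. We assume a logarithmic moment bound and, if mirror entries are dependent, a non-degeneracy condition on one factor. We prove that the empirical eigenvalue distribution converges whenever the sums of these pairs along a row converge in law, and that its limit depends only on their infinitely divisible limits. Gaussian limits give the circular, elliptic and product laws under Lindeberg's condition. Poisson and stable limits give limit laws for sparse and heavy-tailed matrices and their products, with no density assumption. The main step shows that adding such a random matrix to an arbitrary deterministic one makes Girko's Hermitization valid.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\xi,\xi')$ be a pair of complex random variables with the same law as $(\xi',\xi)$. This law may depend on $n$ in any way. It includes the normalization, so in the classical models $\xi$ is of order $n^{-1/2}$. A random $n\times n$ matrix $Z$ satisfies the condition \Cond{} if\\
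a) the vectors $(Z_{jk},Z_{kj})$, $j<k$, are independent copies of $(\xi,\xi')$;\\
b) the diagonal entries are independent copies of $\xi$, independent of these vectors.

We use three more conditions. In them $K$ and $0<\varkappa\le1$ are constants, and $\tilde\xi$ is a conditionally independent copy of $\xi$ given $\xi'$.

\smallskip\noindent
\Mom{} $n\,\E\log^2(1+|\xi|)\le K$.\\
\Non{} With probability at least $\varkappa$, \ $n\,\E\big[\min(1,|\xi-\tilde\xi|^2)\,\big|\,\xi'\big]\ge\varkappa$.\\
\ID{} The sum of $n$ independent copies of $(\xi,\xi')$ converges in law as $n\to\infty$.
\smallskip

The limit in \ID{} may be any infinitely divisible law on $\C^2$ that is symmetric in the two coordinates. For an $n\times n$ matrix $W$ with singular values $s_1(W)\ge\dots\ge s_n(W)$, let $\mu_W$ be the empirical distribution of its eigenvalues, and put
\[
\cL(W)=\Big(\frac1n\sum_{j=1}^n\log^2(e+s_j(W))\Big)^{1/2},\qquad
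U_W^\eta(z)=\frac1{2n}\log\det\big((W-z)^*(W-z)+\eta^2\big).
\]
Thus $U^0_W(z)=\int\log|z-w|\,\mu_W(dw)$.

\begin{theorem}\label{th:main}
Let $m\ge1$ be fixed. Let $X^{(1)},\dots,X^{(m)}$ be independent matrices satisfying \Cond, \Mom{} and \ID, with limit laws $\mathsf P_1,\dots,\mathsf P_m$. Assume that $X^{(1)}$ satisfies \Non{} or has independent entries. Put $W=X^{(1)}\cdots X^{(m)}$. Then $\mu_W$ converges weakly in probability to a non-random probability measure $\mu$ which depends only on $\mathsf P_1,\dots,\mathsf P_m$. For almost all $z$,
\[
\int\log|z-w|\,\mu(dw)=\int\log s\;\nu_z(ds),
\]
where $\nu_z$ is the limit distribution of the singular values of $W-z$. The same holds if deterministic matrices of rank $o(n)$ with bounded $\cL$ are added to the factors.
\end{theorem}

\begin{corollary}\label{cor:lind}
Let $X^{(1)},\dots,X^{(m)}$ be independent real matrices satisfying \Cond. Suppose that for the $q$th of them $\E\xi=0$, $n\E\xi^2=1$, $n\E\xi\xi'=\rho_q\in(-1,1)$, and Lindeberg's condition holds:
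\[
n\,\E\,\xi^2\one\{|\xi|>\tau\}\to0\qquad\text{for all }\tau>0 .
\]
Assume that $X^{(1)}$ satisfies \Non{} or has independent entries. For $m\ge2$ the limit of $\mu_W$ has density $(\pi m)^{-1}|z|^{2/m-2}$ on the unit disc. For $m=1$ it is uniform on the ellipse with semi-axes $1\pm\rho_1$.
\end{corollary}

These results follow from a theorem in which everything except one additive noise is arbitrary.

\begin{theorem}\label{th:log}
For all $K,\varkappa,R,\varepsilon>0$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $Z$ satisfy \Cond, \Mom{} and \Non, and let $A,B$ be deterministic matrices with $\cL(A),\cL(B)\le K$. Then $W=(A+Z)B$ satisfies
\[
\E\int_{|z|\le R}\big(U_W^\eta(z)-U_W^0(z)\big)\,d^2z\le\varepsilon .
\]
\end{theorem}

In particular, the spectrum of any bounded matrix can be regularized by changing $o(n)$ of its entries at random.

\begin{corollary}\label{cor:reg}
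Let deterministic matrices $A_n$ be bounded in norm and converge in $*$-moments to an element $a$ of a tracial von Neumann algebra. There is a sequence $\lambda_n\to0$ such that, if $Z_n$ has independent entries equal to $\pm1$ with probability $\lambda_n/2n$ each and to $0$ otherwise, then $\mu_{A_n+Z_n}$ converges weakly in probability to the Brown measure of $a$.
\end{corollary}

\begin{remark}
For a fixed entry law of finite variance, the circular law is due to Tao and Vu \cite{TV}, who also allowed a deterministic summand. The elliptic law was proved in \cite{Nau,NO}, and the law for products with independent entries in \cite{GT,OS}. Products of elliptic matrices were treated by O'Rourke, Renfrew, Soshnikov and Vu \cite{ORSV} and by G\"otze, Naumov and Tikhomirov \cite{GNT}, whose paper is our starting point. There the singular values are handled through Lindeberg's condition, but the theorem on eigenvalues assumes uniformly integrable squares, which excludes sparse matrices.
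\end{remark}

\begin{remark}
Outside this class, single matrices have been treated model by model. Rudelson and Tikhomirov \cite{RT} proved the circular law for a fixed variable multiplied by a Bernoulli$(p)$ variable with $np\to\infty$; see also \cite{SSS2}. Sah, Sahasrabudhe and Sawhney \cite{SSS1} proved that a limit exists for Bernoulli$(d/n)$ entries. Bordenave, Caputo and Chafa\"\i{} \cite{BCC} treated stable tails assuming a bounded density, and \cite{CO} considers heavy-tailed elliptic matrices.

Theorem \ref{th:main} covers all the i.i.d.\ models just listed and their products. It also covers digraphs of bounded mean degree with weights of finite $\log^2$-moment, digraphs with both one-way and two-way edges, stable tails without a density, and mixtures of these with a Gaussian part. To our knowledge these cases are new. The recent results on polynomials \cite{CKMYZ,Han} and on general variance profiles \cite{HS} go in other directions and assume a regular entry law. Corollary \ref{cor:reg} is a sparse, discrete form of \'Sniady's theorem \cite{Sn} on Gaussian regularization.
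\end{remark}

\begin{remark}
Condition \Non{} holds for Gaussian pairs and for pairs of signs with $|\rho|<1$. It fails when an entry is a function of its mirror entry. We do not treat products in which it fails for every factor, and our pairs are identically distributed. So Theorem \ref{th:main} does not contain the theorem of \cite{GNT} in full.
\end{remark}

\subsection{Proof of the limit laws}
We use logarithmic potentials. Section \ref{sec:sing} shows that the singular values of $W-z$ have a limit distribution, and Section \ref{sec:small} proves Theorem \ref{th:log} and Corollary \ref{cor:reg}. For $\eta\le1$ and $|z|\le R$,
\begin{equation}\label{eq:triv}
0\le U^\eta_W(z)-U^0_W(z)\le C\cL(W)+\int\log_-|z-w|\,\mu_W(dw),
\end{equation}
where $\log_-x=\max(0,-\log x)$. The last term is bounded in $L^2(d^2z)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $B$ be the product of all factors but the first. By Lemma \ref{l:L}, $\E\cL(B)^2$ and $\E\cL(W)^2$ are bounded. Weyl's inequality
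\begin{equation}\label{eq:weyl}
\int\log_+(|w|/r)\,\mu_W(dw)\le\frac1n\sum_j\log_+(s_j(W)/r),\qquad r>0,
\end{equation}
shows that $\E\mu_W$ is tight. By Theorem \ref{th:sing}, for $\eta>0$ the function $U_W^\eta$ converges to $U^\eta(z)=\frac12\int\log(s^2+\eta^2)\nu_z(ds)$ in $L^1(\Pb\otimes d^2z)$ on each disc.

Suppose that \Non{} holds. Condition on $B$. Use Theorem \ref{th:log} when $\cL(B)$ is below a large constant, and \eqref{eq:triv} with the Cauchy--Schwarz inequality otherwise. This gives
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\E\int_{|z|\le R}|U_W^0-U^\eta|\,d^2z=0 .
\]
Since $U^\eta\downarrow U^0$, we get $U_W^0\to U^0$ in $L^1(\Pb\otimes d^2z)$ on each disc. Taking Laplacians proves the convergence of $\mu_W$. The limit has a finite logarithmic moment by \eqref{eq:weyl}, and its potential is $U^0$.

Suppose now that $X^{(1)}$ has independent entries. If $\mathsf P_1$ is not a point mass, then \Non{} holds for large $n$, because otherwise the symmetrized sums would tend to zero along a subsequence. If $\mathsf P_1$ is a point mass, then $\nu_z$ is the same as for a constant first factor, which has rank at most one. So $\nu_z=\delta_{|z|}$, and \eqref{eq:weyl} gives $\mu_W\to\delta_0$.
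\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lind}]
Condition \Mom{} is clear, and \ID{} holds with a Gaussian limit. Gaussian matrices with correlations $\rho_q$ satisfy the assumptions of Theorem \ref{th:main} with the same laws $\mathsf P_q$. Their limit is the stated one, by \cite{ORSV} for $m\ge2$ and by \cite{Nau} for $m=1$.
\end{proof}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $[n]=\{1,\dots,n\}$. The submatrix of $M$ with rows $I$ and columns $J$ is $M_{IJ}$, and $M_{I\cdot}=M_{I[n]}$. Vectors of weights are identified with diagonal matrices, and scalars with constant vectors. In Section \ref{sec:small} the constants $c,C>0$ depend only on $K,\varkappa,R$.

\section{The limit distribution of singular values of shifted products}\label{sec:sing}

\begin{theorem}\label{th:sing}
Let $X^{(1)},\dots,X^{(m)}$ be independent and satisfy \Cond{} and \ID. For each $z$, the empirical distribution of the singular values of $W-z$ converges weakly in probability to a non-random law $\nu_z$ determined by $\mathsf P_1,\dots,\mathsf P_m$. Perturbations of the factors of rank $o(n)$ do not change it.
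\end{theorem}

\begin{proof}
The argument is the standard one for heavy Wigner matrices \cite{Zak,Male}. If each factor is changed by a matrix of rank at most $\varepsilon n$, then the distribution function of the singular values of $W-z$ changes by at most $m\varepsilon$. So it suffices to prove the theorem after changes of arbitrarily small relative rank.

\emph{Truncation.} Let $r$ be large, and such that the L\'evy measures of the $\mathsf P_q$ do not charge the sphere of radius $r$. Replace by zero all pairs and all diagonal entries of norm greater than $r$. The expected rank of this change is at most $\varepsilon(r)n$ for large $n$, where $\varepsilon(r)\to0$. By the classical criterion for convergence of null arrays \cite[Chapter 15]{Kal}, $n$ times the expectation of any non-constant monomial in a truncated pair and its conjugate converges. The limit is determined by $\mathsf P_q$ and $r$.

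\emph{Moments.} Expand the normalized trace of a word in the truncated matrices and their adjoints as a sum over closed walks, whose edges are coloured by $q$. Walks of a given shape with $v$ vertices and $e$ distinct coloured edges contribute $O(n^{v-1-e})$. Only trees survive, and their contributions converge. Two walks are correlated only if they share an edge, so the variance is $O(1/n)$.

Let $S$ be the Hermitian real or imaginary part of a truncated factor. There are at most $(4k)^k$ shapes of closed tree walks of length $2k$. So the limit law of $S$ has $2k$th moment at most $(C_rk)^k$, and polynomials are dense in all its $L^p$ spaces, $p<\infty$.

\emph{Conclusion.} Let $f(x)=\max(-L,\min(x,L))$. Approximating $f$ by polynomials and using H\"older's inequality for traces, we see that the joint moments of the matrices $f(S)$ converge in probability. Replacing every $S$ by $f(S)$ is a change of small relative rank when $L$ is large. It makes $W$ bounded in norm, and then the moments determine the limit law of the singular values.
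\end{proof}

\section{The small singular values of shifted products}\label{sec:small}

We measure the size $e^{-\ell}$ of a singular value by its depth $\ell$. We first prove a deterministic fact: if singular values of depth about $\ell$ contribute to the logarithmic potential, then their left and right singular vectors are visible on a positive proportion of the coordinates. Random entries joining these coordinates then increase the determinant. We exploit this in three ranges: $\ell$ fixed, $1\ll\ell\ll n$, and $\ell$ of order $n$.

The ideas of repairing small singular values by revealing the matrix gradually, and of using rows of high degree, come from \cite{SSS1,SSS2}. We also use a Bernoulli decomposition in the spirit of \cite{AGKW}, and a version of the pinning lemma \cite{Mon,CEGHR}.

\subsection{Regularized determinants}
Let $\av f$ be the mean of $f$ over the disc $|z|\le R$. Since the estimate in Theorem \ref{th:log} is uniform, Fatou's lemma allows us to assume that $B$ is invertible. For a matrix $X$ put $\cL=\cL(X)+\cL(B)$ and
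\[
M=X-zB^{-1},\qquad h_\eta=\log\det(M^*M+\eta^2)+2\log|\det B|,\qquad \Lambda=h_1-h_0 .
\]
Then $h_0=2\log|\det(XB-z)|$ and $\Lambda=\sum_j\log(1+s_j(M)^{-2})$. Lemma \ref{l:horn} with $T=[n]$ gives $h_1\le C\cL n$ for $|z|\le R+1$. Hence
\begin{equation}\label{eq:size}
-Cn\le\av{h_\eta}\le C\cL n\quad(0\le\eta\le1),\qquad \int_{|z|\le R+1}\Lambda^2\,d^2z\le C\cL^2n^2 .
\end{equation}

From now on $\ell\ge1$ and $\eta=e^{-\ell}$. For weights $u,v\in[\eta,\infty)^n$ put
\begin{gather*}
P(u,v)=\det\begin{pmatrix}u&M\\-M^*&v\end{pmatrix}=\det u\,\det(v+M^*u^{-1}M),\\
\cA=(u+Mv^{-1}M^*)^{-1},\qquad \cB=(v+M^*u^{-1}M)^{-1},\qquad \cG=v^{-1}M^*\cA ,
\end{gather*}
and $\alpha_i=\cA_{ii}$, $\beta_j=\cB_{jj}$. By the Cauchy--Binet formula, $P$ is a multi-affine polynomial in $(u,v)$ with non-negative coefficients. Also $P(\eta,v)=\det(M^*M+\eta v)$. The following identities are proved in the Appendix.

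\begin{lemma}\label{l:id}
{\rm a)} We have $\cA=\cA u\cA+\cG^*v\cG$ and $\cB=\cB v\cB+\cG u\cG^*$. Hence $\cA,\cB,\cG$ have norm at most $1/\eta$, and $\eta|\cG_{ji}|^2\le\min(\alpha_i,\beta_j)$.

{\rm b)} Adding a row vector $x$ to the $i$th row of $M$ multiplies $P$, and divides $\alpha_i$, by
\[
\Theta=|1+x\cG e_i|^2+\alpha_i\,x\cB x^* .
\]
Moreover, $|\log\Theta|\le4\ell+2\log_+\|x\|$.

{\rm c)} Adding $s\one_J$ to $v$ multiplies $P$ by at most $\prod_{j\in J}(1+s\beta_j)$, and similarly for $u$. Adding $1/\eta$ to $u_i$ increases $\beta_j$ by $|\cG_{ji}|^2/(\eta+\alpha_i)$.

{\rm d)} Let $m_i$ be the $i$th row of $M$, and let $\cB^{[i]}$ be the matrix $\cB$ computed with $m_i$ replaced by $0$. Then $\cB^{[i]}\ge\cB$ and $\alpha_i=(u_i+m_i\cB^{[i]}m_i^*)^{-1}$. Changing one row of $M$ changes the vector $(\beta_j)$ by at most $2/\eta$ in $\ell^1$ norm.
\end{lemma}

\subsection{A deterministic delocalization estimate}
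Put $\eta_1=\eta^{9/10}$ and $s=\eta^{4/5}$, so that $\eta s=\eta_1^2$. For $J\subset[n]$ let
\[
F_J(z)=\log P(\eta,\eta+s\one_J)+2\log|\det B| .
\]
This function increases with $J$, and $F_\emptyset=h_\eta$, $F_{[n]}\ge h_{\eta_1}$. Since $MB=XB-z$, the function $e^{F_J}$ is a sum of squared moduli of polynomials in $z$ of degree at most $n$. So $F_J$ is subharmonic, with Riesz mass at most $2n$.

\begin{lemma}\label{l:avoid}
Let $0<\theta\le1$ and $|T|\le\theta n$. There is a set $J\subset T^c$, not depending on $z$, such that
\[
|J|\le\frac{C\cL n}{\theta\ell},\qquad \av{F_{[n]}-F_J}\le C\cL n\,(\theta^{1/2}+\ell^{-1/2}).
\]
\end{lemma}

\begin{proof}
\emph{Discarding $T$.} Let $\Pi$ be the coordinate projection onto $T^c$ and put $\mathcal Q=M^*M+\eta^2+\eta_1^2\Pi$. Then
\[
F_{[n]}-F_{T^c}=\log\det\big(1+\eta_1^2(\mathcal Q^{-1})_{TT}\big).
\]
Put $V=BM=BX-z$, $\Phi=\binom{M}{\eta_1\Pi}$ and $L=(B_{T\cdot},\,-\eta_1^{-1}V_{T\cdot}\Pi)$. We have $L\Phi=V_{T\cdot}(1-\Pi)$ and $\Phi^*\Phi\le\mathcal Q$. Therefore $V_{TT}(\mathcal Q^{-1})_{TT}V_{TT}^*\le LL^*$, and
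\[
F_{[n]}-F_{T^c}\le\log\det(V_{T\cdot}V_{T\cdot}^*+B_{T\cdot}B_{T\cdot}^*)-2\log|\det V_{TT}| .
\]
Up to sign, $\det V_{TT}$ is a monic polynomial of degree $|T|$, so $\av{\log|\det V_{TT}|}\ge-C|T|$. By Lemma \ref{l:horn}, $\av{F_{[n]}-F_{T^c}}\le C\cL n\theta^{1/2}$.

\emph{One value of $z$.} Expand $e^{F_{T^c}}=\sum_{J\subset T^c}w_J$, where $w_J\ge0$ is the term containing the weights $s$ of exactly the columns in $J$. Then $w_\emptyset\ge e^{h_0}$ and $w_J\le e^{F_J}$. Replacing $s$ by $e^\ell s$ shows that $w_Je^{\ell|J|}\le e^{h_1}$. Let $J(z)$ maximize $w_J\ell^{|J|}$. Comparison with $w_\emptyset$ gives $|J(z)|(\ell-\log\ell)\le\Lambda(z)$, and the sum of all $w_J$ is at most $(1+1/\ell)^n$ times this maximum. Thus
\begin{equation}\label{eq:point}
|J(z)|\le\frac{2\Lambda(z)}\ell,\qquad F_{T^c}(z)-F_{J(z)}(z)\le\frac{2\Lambda(z)\log\ell+n}{\ell}.
\end{equation}

\emph{A grid.} Let $r=\theta^{1/2}/2$, and let $\bar F(z)$ be the mean of $F$ over the disc of radius $r$ around $z$. The bound on the Riesz mass gives $\int_\C(\bar F_{T^c}-F_{T^c})\,d^2z\le Cr^2n$, with a non-negative integrand. By averaging over translates and \eqref{eq:size}, some translate of the lattice $r\mathbb Z^2$ meets $\{|z|\le R+1\}$ in a set $\mathcal Z$ such that
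\[
r^2\sum_{z\in\mathcal Z}(\bar F_{T^c}-F_{T^c})(z)\le C\theta n,\qquad r^2\sum_{z\in\mathcal Z}\Lambda(z)\le C\cL n .
\]
Let $J=\bigcup_{z\in\mathcal Z}J(z)$. By \eqref{eq:point} it has the required size. The discs of radius $r$ around $\mathcal Z$ cover $\{|z|\le R\}$, and $\bar F_J(z)\ge F_J(z)\ge F_{J(z)}(z)$ on $\mathcal Z$. Since $F_{T^c}\ge F_J$, we obtain
\[
\av{F_{T^c}-F_J}\le Cr^2\sum_{z\in\mathcal Z}\big(\bar F_{T^c}(z)-F_{J(z)}(z)\big)\le C\cL n(\theta+\ell^{-1/2}).\qedhere
\]
\end{proof}

Take $v=\eta$ and weights $u\ge\eta$ that do not depend on $z$. Call a row $i$ \emph{heavy} if $\alpha_i\ge\eta^{-3/4}$, and a column $j$ \emph{heavy} if $\beta_j\ge\eta^{-3/4}$. For $0<\delta\le1$, let $\Omega$ be the set of $z$ for which there are more than $\delta n$ heavy rows and more than $\delta n$ heavy columns. Unless stated otherwise, $u=\eta$.

\begin{lemma}\label{l:spread}
If $\log P(u,\eta)-\log P(\eta,\eta)\le\Delta$ for all $z$, then
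\[
\av{h_{\eta_1}-h_\eta}\le C\cL n\big(\delta^{1/5}+\ell^{-1/2}+\av{\one_\Omega}^{1/2}\big)+2\Delta .
\]
\end{lemma}

\begin{proof}
Since $0\le h_{\eta_1}-h_\eta\le\Lambda$, the contribution of $\Omega$ is bounded by \eqref{eq:size}. Let $\Omega'$ be the set of $z$ with at most $\delta n$ heavy columns, and let $\theta=\delta^{2/5}$. Put $p_j=\av{\one_{\Omega'}\one\{j\text{ is heavy}\}}$ and $T=\{j:p_j>\delta/\theta\}$. Then $|T|\le\theta n$. Take $J\subset T^c$ from Lemma \ref{l:avoid}. By monotonicity of $P$ and Lemma \ref{l:id}c),
\[
F_J-F_\emptyset\le\Delta+\sum_{j\in J}\log(1+s\beta_j).
\]
A term of this sum is at most $\ell$ if $j$ is heavy, and at most $\eta^{1/20}$ otherwise. Therefore
\[
\av{\one_{\Omega'}(h_{\eta_1}-h_\eta)}\le\av{F_{[n]}-F_J}+\Delta+|J|\ell\delta/\theta+n\eta^{1/20}\le C\cL n(\delta^{1/5}+\ell^{-1/2})+\Delta .
\]
The set of $z$ with at most $\delta n$ heavy rows is treated in the same way, applying Lemma \ref{l:avoid} to $X^T$ and $B^T$.
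\end{proof}

\subsection{Bernoulli decomposition}
For each $j<k$, toss a fair coin to declare one of the positions $(j,k)$, $(k,j)$ \emph{active}. Let $\mathcal F$ be generated by the coins and by the entries of $Z$ in all other positions. Given $\mathcal F$, the active entries are independent. The law of such an entry is the conditional law $\mu_y$ of $\xi$ given $\xi'=y$, where $y$ is the mirror entry.

Call $y$ \emph{good} if the inequality in \Non{} holds at $y$ and $n\int\log^2(1+|x|)\,d\mu_y\le2K/\varkappa$. This has probability at least $\varkappa/2$. For a suitable constant $C_1$ and all good $y$, we have $\mu_y(|x|>C_1)\le\varkappa/4n$, and hence
\[
\iint_{|x|,|x'|\le C_1}|x-x'|^2\,d\mu_y\,d\mu_y\ge\frac{\varkappa}{2n}.
\]
Dividing $A,Z$ by $2C_1$ and multiplying $B$ by $2C_1$ does not change $W$, and we do so.

Let $y$ be good, and let $\mu_y^*$ be the restriction of $\mu_y$ to $\{|x|\le1/2\}$. Its mass is at least $1/2$. For one of the four functions $f=\pm\operatorname{Re},\pm\operatorname{Im}$, and a median $a$ of $f$ under $\mu^*_y$, we have $\int(f-a)_+^2\,d\mu_y^*\ge2\lambda/n$. Here $\lambda\in(0,1/2]$ is a constant. Let $\sigma_y$ be the largest number with $\mu_y^*(f-a\ge\sigma_y)\ge\lambda/n$. Since $f-a\le1$,
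\[
\int_{0<f-a\le\sigma_y}(f-a)^2\,d\mu_y^*\ge\lambda/n,\qquad \mu_y^*(f\le a)\ge1/4 .
\]
Consequently $\sigma_y^2\ge\lambda/n$, and
\begin{equation}\label{eq:diffuse}
\iint\min\big(1,|x-x'|^2/\tau^2\big)\,d\mu_y\,d\mu_y\ge\frac{\lambda}{4n\tau^2}\qquad\text{for }\tau\ge\sigma_y .
\end{equation}

Let $\mu^-$ and $\mu^+$ be the normalized restrictions of $\mu_y^*$ to $\{f\le a\}$ and $\{f\ge a+\sigma_y\}$. With $p=\lambda/n$ we can write $\mu_y=\frac{1-p}4\mu^-+\frac p4\mu^++\frac34\mu^0$, where $\mu^0$ is a probability measure. Define a pair $(Y,\chi)$ as follows. With probability $1/4$, let $Y\sim\mu^-$ and $Y+\chi\sim\mu^+$. Otherwise let $Y\sim\mu^0$ and $\chi=0$. If $b$ is an independent Bernoulli$(p)$ variable, then $Y+b\chi\sim\mu_y$. Do this independently in all active positions with good $y$. Elsewhere put $Y_{ij}=Z_{ij}$ and $\chi_{ij}=0$. Always $|\chi_{ij}|\le1$.

Give all positions independent exponential clocks of rate $n^{-2}$. A position is \emph{marked} once its clock has rung. Put
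\[
(X_t)_{ij}=A_{ij}+Y_{ij}+\chi_{ij}\one\{(i,j)\text{ is marked at time }t\},\qquad 0\le t\le t^*,
\]
where $1-e^{-t^*/n^2}=p$. Then $\lambda n\le t^*\le2\lambda n$, and $X_{t^*}$ has the law of $A+Z$. Given $\mathcal F$, the entries of $X_t$ are independent, and the law of an active entry of $X_t-A$ is at least $\frac34\mu_y$. By Lemma \ref{l:L}, $\E\cL^2\le C$ for $X_{t^*}$ and for any matrix obtained from it by erasing marks. Define
\[
H(t,\ell)=\frac1n\E\av{h_{e^{-\ell}}}\quad\text{for }X=X_t,\qquad 1\le\ell\le\infty .
\]
This function is decreasing in $\ell$, and $|H|\le C$ by \eqref{eq:size}. Lemmas \ref{l:id}b) and \ref{l:spread} give
\begin{gather}
H(t',\ell)-H(t,\ell)\le4\ell(t'-t)/n\qquad(t\le t'),\label{eq:lip}\\
H(t,0.9\ell)-H(t,\ell)\le C\big(\delta^{1/5}+\ell^{-1/2}+(\E\av{\one_\Omega})^{1/2}\big)+2\Delta/n .\label{eq:step}
\end{gather}

Let $\sigma\ge(\lambda/n)^{1/2}$ be a median of $\sigma_y$ conditioned on $y$ being good. Let $E_1$ be the set of active positions with good $y$ and $\sigma_y\le\sigma$, and let $E_2=\{(i,j):|\chi_{ij}|\ge\sigma\}$. Every off-diagonal position belongs to each of these sets with probability at least $\varkappa/32$, independently for different unordered pairs. By Hoeffding's inequality and a union bound, for large $n$ and with probability at least $1-e^{-n}$,
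\begin{equation}\label{eq:rect}
|E_k\cap(I\times J)|\ge c_0|I||J|\qquad\text{for }k=1,2\text{ and all }|I|,|J|\ge n^{9/10},
\end{equation}
where $c_0>0$ is a constant. Also, there are at most $n^{3/2}$ marks with probability at least $1-n^{-1/2}$. So outside an event of probability $2n^{-1/2}$ the following holds for $\delta\ge n^{-1/20}$, $k=1,2$ and all $z\in\Omega$.

\smallskip\noindent
$(*)$ \emph{At least $c\delta n$ heavy rows each contain at least $c\delta n$ unmarked positions of $E_k$ in heavy columns.}

\begin{lemma}\label{l:diffuse}
If $\eta^{1/10}\ge\sigma$ and $\delta\ge n^{-1/20}$, then $\E\av{\one_\Omega}\le C\eta^{1/10}\delta^{-3/2}+2n^{-1/2}$ for all $t$.
\end{lemma}

\begin{proof}
Fix $z$ and put $\tau=\eta^{1/10}$. Let $J_i$ be the set of $j$ with $(i,j)\in E_1$ and $\cB^{[i]}_{jj}\ge\tau^{-2}$. By $(*)$ and Lemma \ref{l:id}d), if $z\in\Omega$ then at least $c\delta n$ rows satisfy both $|J_i|\ge c\delta n$ and $m_i\cB^{[i]}m_i^*\le1$. Condition on $\mathcal F$ and on all rows but the $i$th. By \eqref{eq:diffuse} and Lemma \ref{l:ball}, row $i$ has both properties with probability at most $C\tau\delta^{-1/2}$. Markov's inequality completes the proof.
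\end{proof}

\subsection{Fixed depth}

\begin{lemma}\label{l:fixed}
For each $\varepsilon>0$ there is $\ell(\varepsilon)$ such that, for every fixed $\ell\ge\ell(\varepsilon)$ and all large $n$,
\[
H(t,0.9\ell)-H(t,\ell)\le\varepsilon,\qquad t^*/2\le t\le t^* .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:step} it suffices to show, for fixed $\delta$, that $\E\av{\one_\Omega}$ tends to zero when first $n\to\infty$ and then $\ell\to\infty$. By Lemma \ref{l:diffuse} we may assume that $\sigma>\eta^{1/10}$. We shall show that on $\Omega$, erasing the marks in certain rows creates too many small singular values.

Fix $z$ and an integer $D\ge2$. Condition on $\mathcal F,Y,\chi$, and assume \eqref{eq:rect}. The terms $o(\cdot)$ below depend only on $\delta,D,\ell$ and the fixed constants. Let $\pi_k$ be the probability that a given row has exactly $k$ marks. Then $c(D)\le\pi_D\le\pi_0$ for large $n$.

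Let $S$ be the set of rows with exactly $D$ marks, and let $x_k$ be the row vector contributed by the marks in row $k$. Put $M^{(k)}=M-e_kx_k$. A superscript $(k)$ refers to this matrix, which is independent of the marks in row $k$. Define
\[
S_1=\{k\in S:\alpha_k^{(k)}\ge\tfrac14\eta^{-3/4}\},\qquad
S_2=\{i\in S:\alpha_i^{(k)}\le\eta^{1/2}\text{ for all }k\in S\setminus\{i\}\}.
\]
Let $\mathcal J$ be the event that $\beta_j\ge\frac12\eta^{-3/4}$ for at least $\delta n/2$ columns.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:s1}
\E\one_{\mathcal J}|S_1|\ge\pi_D\,\delta n\,\Pb(z\in\Omega)-o(n).
\end{equation}
Suppose that $z\in\Omega$ and row $k$ is heavy. By Lemma \ref{l:id}b), $\alpha_k^{(k)}\ge\frac14\eta^{-3/4}$ unless $|x_k\cG^{(k)}e_k|>1/2$. The latter event has probability at most $2p\sqrt n/\eta=o(1)$. Now resample the marks of row $k$, conditioned on $k\in S$. This does not change $M^{(k)}$, and by Lemma \ref{l:id}d) the new matrix satisfies $\mathcal J$. Thus
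\[
\Pb(\mathcal J,\ k\in S_1)\ge\pi_D\,\Pb(z\in\Omega,\ k\text{ is heavy})-o(1).
\]
Summing over $k$ gives \eqref{eq:s1}.

\emph{Step 2.} We claim that for large $\ell$,
\begin{equation}\label{eq:s2}
\E\one_{\mathcal J}|S\setminus S_2|\le q_D\pi_Dn+o(n),
\end{equation}
where $q_D$ depends only on $D$ and $c_0\delta$, and $q_D\to0$ as $D\to\infty$.

Call row $i$ \emph{equipped} if at least $c_0\delta n/4$ columns $j$ satisfy $(i,j)\in E_2$ and $\beta_j^{(i)}\ge\frac14\eta^{-3/4}$. On $\mathcal J$ all but $n^{9/10}$ rows are equipped, by \eqref{eq:rect} and Lemma \ref{l:id}d). Condition on the marks outside an equipped row $i$, and on $i\in S$. The marked columns $j_1,\dots,j_D$ of row $i$ form a uniformly random set. Put $b_a=|\chi_{ij_a}|^2\beta^{(i)}_{j_a}$. With probability at least $1-q_D-o(1)$, two of the $b_a$ are at least $\frac14\eta^{-11/20}$.

For $k\ne i$ let $M'=M^{(i)}-e_kx_k$, and let $\cB'$ be the corresponding matrix $\cB$. Since $M'^*M'\le2M^{(i)*}M^{(i)}+2x_k^*x_k$, we have
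\[
\cB'\ge\tfrac12(\cB^{(i)}-f_kf_k^*)\ge0,\qquad f_k=\frac{\cB^{(i)}x_k^*}{(\eta+x_k\cB^{(i)}x_k^*)^{1/2}} .
\]
In particular $\|f_k\|^2\le1/\eta$ and $|f_k(j)|^2\le\beta_j^{(i)}$. So at most $n^{1/5}/\eta$ coordinates of $f_k$ exceed $n^{-1/10}$ in modulus. The probability that, for some $k$, two of the $j_a$ are among these coordinates is $O(n\cdot n^{-8/5})$. Outside this event $|x_if_k|^2\le\max_ab_a+o(1)$ for all $k$.

Furthermore, $\E|\cB^{(i)}_{j_aj_b}|^2\le\eta^{-2}/(n-1)$ for $a\ne b$. So $x_i\cB^{(i)}x_i^*=\sum_ab_a+o(1)$ in probability. Altogether, with probability at least $1-q_D-o(1)$ we have $x_i\cB'x_i^*\ge\frac19\eta^{-11/20}$ for all $k$ simultaneously. Since $M^{(k)}=M'+e_ix_i$, Lemma \ref{l:id}b) gives $\alpha_i^{(k)}\le9\eta^{11/20}\le\eta^{1/2}$. This proves \eqref{eq:s2}.

\emph{Step 3.} For $k\in S'=S_1\cap S_2$ put $y_k=\cA^{(k)}e_k/\alpha_k^{(k)}$. Then $y_k(k)=1$, and Lemma \ref{l:id}a) gives
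\[
\|M^{(k)*}y_k\|^2\le\eta/\alpha_k^{(k)}\le4\eta^{7/4}.
\]
Let $\mathsf Y$ be the matrix with columns $y_k$, $k\in S'$. Let $\mathsf Y_1$ retain only the entries $y_k(i)$ with $i\in S_2\setminus\{k\}$. Recall that $M^{(k)}$ is independent of the marks in row $k$, and equals $M$ if there are none. Since $\pi_D\le\pi_0$ and $\cA^2\le\cA/\eta$,
\begin{align*}
\E\|\mathsf Y_1\|_2^2&\le16\eta^{3/2}\,\E\sum_{k\in S}\sum_i\one\{\alpha_i^{(k)}\le\eta^{1/2}\}|\cA^{(k)}_{ik}|^2\\
&\le16\eta^{3/2}\,\E\sum_i\one\{\alpha_i\le\eta^{1/2}\}\sum_k|\cA_{ik}|^2\le16n\eta .
\end{align*}

Let $M^0=M-\sum_{i\in S}e_ix_i$. For $k\in S'$,
\[
M^{0*}y_k=M^{(k)*}y_k-\sum_{i\in S_2\setminus\{k\}}y_k(i)x_i^*-\sum_{i\in S\setminus S_2}y_k(i)x_i^* .
\]
So $M^{0*}\mathsf Y$ is the sum of a matrix of rank at most $|S\setminus S_2|$ and a matrix $\mathsf E$ with $\|\mathsf E\|_1\le2n\eta^{7/8}+\sqrt{Dn}\,\|\mathsf Y_1\|_2$. The rows of $\mathsf Y$ indexed by $S'$ form the identity plus a submatrix of $\mathsf Y_1$. Hence, on a subspace of $\C^{S'}$ of codimension at most $|S\setminus S_2|+\eta^{-1/4}\|\mathsf E\|_1+4\|\mathsf Y_1\|_2^2$, we have
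\[
\|M^{0*}\mathsf Yw\|\le\eta^{1/4}\|w\|\le2\eta^{1/4}\|\mathsf Yw\| .
\]
For large $\ell$, at most $4\Lambda^0/\ell$ singular values of $M^0$ are smaller than or equal to $2\eta^{1/4}$, where $\Lambda^0$ is the function $\Lambda$ for $M^0$. Therefore
\[
|S_1|\le2|S\setminus S_2|+\eta^{-1/4}\|\mathsf E\|_1+4\|\mathsf Y_1\|_2^2+4\Lambda^0/\ell .
\]
Multiply by $\one_{\mathcal J}$ and average over all the randomness and over $z$. By \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:size},
\[
\delta\,\E\av{\one_\Omega}\le2q_D+C\pi_D^{-1}\big(\sqrt D\,\eta^{1/4}+\ell^{-1}\big)+o(1).
\]
It remains to choose first $D$ and then $\ell$ large.
\end{proof}

\subsection{Intermediate depth}
A new mark can cause a cancellation which decreases the determinant. We control this by pinning. Given $N\ge1$, let $k_0=\lceil\sqrt N\rceil$. Choose $k$ uniformly in $\{0,\dots,k_0-1\}$ and rows $i_1,\dots,i_k$ uniformly, all independently. Take
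\begin{equation}\label{eq:pins}
u=\eta+\eta^{-1}(e_{i_1}+\dots+e_{i_k}),\qquad v=\eta .
\end{equation}
By Lemma \ref{l:id}c), these weights satisfy the assumption of Lemma \ref{l:spread} with $\Delta=3k_0\ell$. For these weights and $X=X_t$, put
\[
\gamma(t)=\E\Big\langle\frac1{n^2}\sum_{(i,j)\text{ unmarked}}\log\big(1+|\chi_{ij}|^2\alpha_i\beta_j\big)\Big\rangle\ge0 .
\]

\begin{lemma}\label{l:drift}
For $t\le t'\le\min(t+N,t^*)$ and an absolute constant $C$,
\[
H(t',\ell)\ge H(t,\ell)+\frac1n\int_t^{t'}\gamma-C\,\frac{N+\ell\sqrt N}n .
\]
\end{lemma}

\begin{proof}
Let
\[
\Gamma_{ij}=\log\Big(1+\frac{|\cG_{ji}|^2}{(\eta+\alpha_i)(\eta+\beta_j)}\Big).
\]
By Lemma \ref{l:id}c), this is the increase of $\log(\eta+\beta_j)$ caused by one more pin in row $i$. The quantity $\log(\eta+\beta_j)$ ranges over an interval of length at most $3\ell$. Summing its increments over $k=0,\dots,k_0-1$, we see that the mean of $n^{-2}\sum_{i,j}\Gamma_{ij}$ over the pins is at most $3\ell/k_0$.

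Marking $(i,j)$ multiplies $P$ by $\Theta=|1+\chi\cG_{ji}|^2+|\chi|^2\alpha_i\beta_j$, where $\chi=\chi_{ij}$. We claim that
\begin{equation}\label{eq:theta}
\log\Theta\ge\log(1+|\chi|^2\alpha_i\beta_j)-\Gamma_{ij}-5 .
\end{equation}
This is clear if $|\chi\cG_{ji}|\le1/2$. Otherwise $|\cG_{ji}|>1/2$, so $\alpha_i,\beta_j\ge\eta/4$ by Lemma \ref{l:id}a). Then
\[
1+|\chi|^2\alpha_i\beta_j\le|\chi|^2\alpha_i\beta_j\Big(1+\frac{4|\cG_{ji}|^2}{\alpha_i\beta_j}\Big)\le100\,\Theta\,e^{\Gamma_{ij}},
\]
which proves \eqref{eq:theta}.

Each unmarked position becomes marked at rate $n^{-2}$. Hence the derivative in $t$ of $\E\av{\log P(u,\eta)}$ is at least $\gamma(t)-5-3\ell/k_0$. Integrate this bound, and remove the pins at a cost of at most $3k_0\ell$.
\end{proof}

\begin{lemma}\label{l:round}
Let $\ell\ge2$, $1\le Q\le\min(\ell,n/\ell)^{1/2}$ and $N=Qn/\ell$. Then, for $0\le t\le t^*-N$,
\[
H(t+N,\ell)\ge H(t,0.9\ell)-CQ^{-1/25}.
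\]
\end{lemma}

\begin{proof}
We have $(N+\ell\sqrt N)/n\le2Q^{-1/2}$ and $Q\le n^{1/4}$. Put $\delta=Q^{-1/5}\ge n^{-1/20}$. We first find $t'\in[t,t+N]$ with
\begin{equation}\label{eq:goodtime}
H(t',0.9\ell)-H(t',\ell)\le CQ^{-1/25}.
\end{equation}
If $\eta^{1/10}\ge\sigma$, any $t'$ will do, by Lemma \ref{l:diffuse} and \eqref{eq:step}.

Let $\eta^{1/10}<\sigma$, and use the weights \eqref{eq:pins}. Since $|H|\le C$, Lemma \ref{l:drift} provides $t'$ with $\gamma(t')\le Cn/N=C\ell/Q$. By $(*)$, for $z\in\Omega$ at least $c\delta^2n^2$ unmarked positions have $|\chi_{ij}|^2\alpha_i\beta_j\ge\eta^{1/5-3/2}\ge e^\ell$. So at time $t'$,
\[
\E\av{\one_\Omega}\le C/(Q\delta^2)+2n^{-1/2}\le CQ^{-3/5}.
\]
Now \eqref{eq:step} gives \eqref{eq:goodtime}.

To finish, apply Lemma \ref{l:drift} at depth $0.9\ell$ on $[t,t']$ and at depth $\ell$ on $[t',t+N]$.
\end{proof}

\subsection{Depth of order $n$}

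\begin{lemma}\label{l:deep}
For each $a>0$, $H(t^*,0.9\ell)-H(t^*,\ell)\to0$ as $n\to\infty$, uniformly in $\ell\ge an$.
\end{lemma}

\begin{proof}
By \eqref{eq:step} it suffices to show that $\E\av{\one_\Omega}\to0$ for fixed $\delta$. Fix a large integer $k$, and choose $D$ uniformly from $\{2^{k+1},\dots,2^{2k}\}$, the set of these $k$ powers of two. Choose a row $i$ uniformly, and mark each of its unmarked positions independently with probability $D/n$. This adds a vector $x$ to row $i$ and multiplies $P$ by $\Theta=|1+x\cG e_i|^2+\alpha_ix\cB x^*$.

Given $D$, the new law of the marks has density $n^{-1}\sum_iL_i$ with respect to the old one. Here the $L_i$ are i.i.d.\ likelihood ratios of single rows, and $\E L_i^2\le\exp(2D^2/\lambda)$. So this density has variance $O_k(1/n)$. By \eqref{eq:size} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:stat}
\E\av{\log\Theta}=O_k(\sqrt n).
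\end{equation}

Condition on the old matrix and on $i$. Let $\phi n$ be the number of unmarked positions $(i,j)$ with $|\chi_{ij}\cG_{ji}|\ge1/2n$. If none of them is chosen, then $|x\cG e_i|\le1/2$. This and Esseen's inequality \eqref{eq:esseen} give
\[
\Pb\big(|1+x\cG e_i|\le1/n\mid D\big)\le\min\big(D\phi,\,C(D\phi)^{-1/2}\big).
\]
The mean of the right side over $D$ is at most $C/k$, whatever the value of $\phi$. On this event $\log\Theta\ge-4\ell-\log n$ by Lemma \ref{l:id}b). On its complement $\log\Theta\ge-2\log n$.

If $z\in\Omega$, then with probability at least $c\delta$ the row $i$ is one of those in $(*)$ for the set $E_2$. Since $\eta^{-3/4}\ge\sigma^{-2}$, Lemma \ref{l:ball} with $\tau=\sigma$ then gives $\Pb(x\cB x^*\le1)\le C(D\delta)^{-1/2}\le1/2$ for large $k$. If $x\cB x^*>1$, then $\log\Theta\ge3\ell/4$. Altogether,
\[
\E\av{\log\Theta}\ge c\delta\ell\big(\E\av{\one_\Omega}-2n^{-1/2}\big)-C\ell/k-C\log n .
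\]
Comparison with \eqref{eq:stat} gives $\limsup_n\E\av{\one_\Omega}\le C/(\delta k)$, and $k$ is arbitrary.
\end{proof}

\subsection{Proofs of Theorem \ref{th:log} and Corollary \ref{cor:reg}}

\begin{proof}[Proof of Theorem \ref{th:log}]
All error terms below are uniform in $A$, $B$ and the law of $Z$. Fix a large $Q_0$, and the least integer $r$ with $0.9^r\le Q_0^{-2}$. Then choose $\ell_0$ much larger than $Q_0^2$, and put $\ell_k=0.9^{-k}\ell_0$ for $k\in\mathbb Z$. Let $k_*$ be the last index with $\ell_k\le n/Q_0^2$. For $1\le k\le k_*$ put
\[
Q_k=\min\big(0.9^{-k/2}Q_0,\,(n/\ell_k)^{1/2}\big),\qquad N_k=Q_kn/\ell_k .
\]
Summing geometric series gives $\sum Q_k^{-1/25}\le CQ_0^{-1/25}$ and $\sum N_k\le CQ_0n/\ell_0$. So $t_0=t^*-\sum N_k\ge t^*/2$ if $\ell_0$ is large. Applying Lemma \ref{l:round} for $k=1,\dots,k_*$, we obtain
\[
H(t^*,\ell_{k_*})\ge H(t_0,\ell_0)-CQ_0^{-1/25}.
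\]
If $\ell_0$ and $n$ are large enough, then $r$ applications of Lemma \ref{l:fixed}, followed by \eqref{eq:lip}, give
\[
H(t_0,\ell_0)\ge H(t_0,\ell_{-r})-Q_0^{-1}\ge H(t^*,\ell_{-r})-CQ_0^{-1}.
\]
A bounded number of applications of Lemma \ref{l:deep} gives $H(t^*,Q_0n)\ge H(t^*,\ell_{k_*})-o(1)$.

Finally, let $\eta=e^{-Q_0n}$. If $\Lambda(z)\le Q_0n$, then $s_n(M)^{-2}\le e^{Q_0n}$, and so $h_\eta-h_0\le ne^{-Q_0n}$. By \eqref{eq:size}, the remaining $z$ contribute at most $C/Q_0$ to $H(t^*,Q_0n)-H(t^*,\infty)$. Combining these bounds, for $\ell=\ell_{-r}$ and large $n$,
\begin{equation}\label{eq:final}
H(t^*,\ell)-H(t^*,\infty)\le CQ_0^{-1/25}.
\end{equation}

It remains to pass from $h_\eta$, where now $\eta=e^{-\ell}$ is fixed, to the regularization in the theorem. Let $X=A+Z$, $|z|\ge a>0$, $\eta'>0$ and $b=2\eta'^2/a^2$. Since $z=XB-MB$, we have $\eta'^2\le bB^*(X^*X+M^*M)B$. Hence
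\[
(W-z)^*(W-z)+\eta'^2\le(1+b)\,B^*(M^*M+\eta^2+bX^*X)B,
\]
and therefore
\[
2U_W^{\eta'}\le\frac{h_\eta}n+b+\frac1n\sum_j\log\big(1+b\eta^{-2}s_j(X)^2\big).
\]
As $\eta'\to0$, the expectation of the last two terms tends to zero uniformly in $n$, because $\E\cL(X)^2\le C$. By \eqref{eq:triv}, the disc $|z|<a$ contributes at most $Ca$ to the integral in the theorem. Since $h_0=2nU_W^0$, the theorem follows from \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Fix $\lambda\le1/2$, and let $Z$ be the noise of intensity $\lambda$. Take $B=1$, $Y=0$, and independent signs $\chi_{ij}$. Lemma \ref{l:drift} uses only the bound $|\chi_{ij}|\le1$, so it applies to this process. With $N=t^*$ it gives $H(t^*,\ell)\ge H(0,\ell)-C\lambda-o(1)$ for each fixed $\ell$.

Now $U^\eta_{A_n}\to U^\eta_a$ for $\eta>0$, and $U_a^\eta$ decreases to the potential $U^0_a$ of the Brown measure. Hence Theorem \ref{th:log} gives
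\[
\liminf_n\E\av{U^0_{A_n+Z}}\ge\av{U_a^0}-C\lambda .
\]
By Lemma \ref{l:id}b), $U^0_{A_n+Z}\le U^\eta_{A_n}+2\ell\,\|Z\|_2^2/n$ at every $z$. Thus
\[
\limsup_n\E\av{|U^0_{A_n+Z}-U_a^0|}\le2\av{U_a^\eta-U_a^0}+C\ell\lambda .
\]
Let $\lambda\to0$ and then $\eta\to0$. A diagonal argument in $\lambda$ and $R$ completes the proof.
\end{proof}

\section{Appendix}
For the singular value inequalities used here see \cite[Chapter 3]{HJ}.

\begin{lemma}\label{l:L}
For all $n\times n$ matrices $A$ and $B$,
\[
\cL(A+B)+\cL(AB)\le C(\cL(A)+\cL(B)),\qquad \cL(A)^2\le C+\frac Cn\sum_{j,k}\log^2(1+|A_{jk}|).
\]
\end{lemma}

\begin{proof}
The first bound follows from $s_{2j-1}(A+B)\le s_j(A)+s_j(B)$ and $s_{2j-1}(AB)\le s_j(A)s_j(B)$. The function $g(x)=\log^2(e+x)-1$ is concave and subadditive on $[0,\infty)$. Therefore
\[
\Tr g(AA^*)\le\sum_jg((AA^*)_{jj})\le\sum_{j,k}g(|A_{jk}|^2).
\]
Finally, $g(x^2)\le C\log^2(1+x)$ and $\log^2(e+x)\le C(1+g(x^2))$.
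\end{proof}

\begin{lemma}\label{l:horn}
Let $V=BX-z$, $|z|\le R+1$ and $T\subset[n]$. Then
\[
\log\det(V_{T\cdot}V_{T\cdot}^*+B_{T\cdot}B_{T\cdot}^*)\le C(\cL(X)+\cL(B))\sqrt{|T|n}.
\]
\end{lemma}

\begin{proof}
We have $(V_{T\cdot},B_{T\cdot})=(B_{T\cdot},1_{T\cdot})\left(\begin{smallmatrix}X&1\\-z&0\end{smallmatrix}\right)$, where $1$ is the identity matrix. By Horn's inequality the determinant is at most $\prod_{j\le|T|}(1+s_j(B))^2(1+|z|+s_j(X))^2$. Take logarithms and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:id}]
Direct multiplication shows that $\cG=\cB M^*u^{-1}$ and
\[
\begin{pmatrix}u&M\\-M^*&v\end{pmatrix}^{-1}=\begin{pmatrix}\cA&-\cG^*\\ \cG&\cB\end{pmatrix}.
\]
Part a) follows by expanding $\cA\cA^{-1}\cA$ and $\cB\cB^{-1}\cB$.

The change in b) has rank two, and it multiplies $P$ by
\[
\det\begin{pmatrix}1+x\cG e_i&x\cB x^*\\-\alpha_i&1+\overline{x\cG e_i}\end{pmatrix}=\Theta .
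\]
The product $\alpha_iP=\partial P/\partial u_i$ does not depend on row $i$, so $\alpha_i$ is divided by $\Theta$. By a), $\Theta\le5\eta^{-2}\max(1,\|x\|^2)$. Undoing the change gives the same bound for $1/\Theta$.

In c), the factor is $\det(1+s\cB_{JJ})$, and we apply Hadamard's inequality. The formula for $\beta_j$ is the Sherman--Morrison formula for the block matrix above.

For d), note that $\cB^{-1}=(\cB^{[i]})^{-1}+m_i^*m_i/u_i$. So $P$ equals $u_i+m_i\cB^{[i]}m_i^*$ times a factor not depending on $u_i$. Also $\cB^{[i]}-\cB$ is non-negative, has rank at most one, and has norm at most $1/\eta$.
\end{proof}

We use Esseen's inequality \cite{Ess}. If $\zeta_j$ are independent, with independent copies $\tilde\zeta_j$, and $r>0$, then
\begin{equation}\label{eq:esseen}
\sup_{a}\Pb\Big(\Big|\sum_j\zeta_j-a\Big|\le r\Big)\le C\Big(\sum_j\E\min\big(1,|\zeta_j-\tilde\zeta_j|^2/r^2\big)\Big)^{-1/2}.
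\end{equation}
The complex case follows from the real one by taking real or imaginary parts, whichever carry at least half of the last sum.

\begin{lemma}\label{l:ball}
Let $x$ be a random row vector with independent coordinates, let $\tilde x$ be an independent copy, and let $\cB\ge0$ be non-random. Suppose that $\cB_{jj}\ge\tau^{-2}$ and $\E\min(1,|x_j-\tilde x_j|^2/\tau^2)\ge q$ for all $j\in J$. Then $\Pb(x\cB x^*\le1)\le C(q|J|)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $w$ be an independent centred complex Gaussian vector with covariance $\cB$. If $x\cB x^*\le1$, then $|xw|\le3$ with conditional probability at least $0.99$. By Markov's inequality, with probability at least $0.98$ at least half of the $j\in J$ satisfy $|w_j|\ge1/(10\tau)$. For each such $w$, \eqref{eq:esseen} gives $\Pb(|xw|\le3)\le C(q|J|)^{-1/2}$. Hence $0.97\,\Pb(x\cB x^*\le1)\le C(q|J|)^{-1/2}$.
\end{proof}

\end{document}
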